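# Wave functions on a Cayley tree: Exact multifractal spectrum and delocalization of the leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the eigenfunction moments $P_q$ at every site of a Cayley tree with $N$ sites. We treat the unitary $\sigma$ model and an $n$-orbital Hamiltonian that we solve exactly at finite $n$. Both reduce to a multiplicative cascade with independent bond weights. The resulting spectrum $\tau_q(s)$ corrects the one obtained by Sonner, Tikhonov, and Mirlin. In particular, the boundary is not localized at every disorder: the leaves delocalize at the coupling $g_e$ where the root becomes ergodic. For $q>1$ we obtain the $\sigma$-model moments up to bounded factors, including all powers of $\ln N$. The transition survives at finite $n$. With $M$ ideal channels per bond and branching number $m$, it occurs at $M\ln m=1$, and beyond it typical eigenfunctions have information dimension $1-1/(M\ln m)$.

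## I. Introduction

Disorder can localize the eigenstates of a quantum particle [1]. In finite dimensions, the states at the localization transition are multifractal [2]. Tree-like lattices provide the oldest solvable example of such a transition [3], and they also serve as models of localization in Fock space [4].

On these lattices the boundary matters. Delocalized states on random regular graphs are ergodic [5], whereas a finite Cayley tree shows multifractality away from the transition [6,7]. Tikhonov and Mirlin [7] studied the root of the tree in the $\sigma$ model, which describes $n\gg1$ orbitals per site. They found a localized phase at coupling $g<g_c$, a fractal one at $g_c<g<g_e$, and an ergodic one at $g>g_e$.

Sonner, Tikhonov, and Mirlin [8] extended this analysis to a site at distance $r=sR$ from the root of a tree of radius $R$. A traveling-wave argument gave them four formulas for the exponents in $P_q\sim N^{-\tau_q(s)}$. They concluded that the leaves are localized for every $g$, in analogy with the theorem of Aizenman and Warzel for $n=1$ [9].

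The connection with directed polymers [10] was developed further for $n=1$ in Refs. [11,12]; see Ref. [13] for a review. The closest rigorous work is that of Poudevigne and Wildemann [14] on the $\mathbb H^{2|2}$ model, a simplified $\sigma$ model. Using branching random walks, they obtained the exponents at the root in the intermediate phase, for what corresponds to $0<q<1$. We borrow this point of view.

Our goal is to find the spectrum for all positions, all couplings, and all $q>-1$, which is the full range where the moments exist. We also remove the restriction $n\gg1$. Section II reduces the $\sigma$ model and a finite-$n$ Hamiltonian to the same cascade. Section III proves the sharp estimate (26) and the spectrum (28)–(30), which shows that the leaves delocalize for $g>g_e$. Section IV gives the fractal dimensions of individual eigenfunctions.

## II. Random cascade for n-orbital models

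The tree has branching number $m\ge2$, and its root has $m+1$ neighbors. The observation site $x$ is at distance $r$ from the root and $h=R-r$ from the boundary. We write $X\asymp Y$ if $X/Y$ lies between positive constants. Constants may depend on $q$ and on the model, but not on $R$ or $r$. The symbol $\Gamma_k$ denotes a gamma random variable of shape $k$ and unit scale.

### A. The σ model

In the unitary class, the supersymmetry method leads to the kernel [8]

$$L(\ell)=\frac{2g\cosh g+(2g\cosh\ell-1)\sinh g}{2\sqrt{2\pi g}}\,e^{\ell/2-g\cosh \ell}\tag{1}$$

and to the recurrences

$$\psi_{h+1}=L*\big(e^{-e^\ell}\psi_h^m\big),\qquad \xi_{R,r}=L*\big(e^{-e^\ell}\xi_{R,r-1}\psi_{R-r+1}^{m-1}\big),\tag{2}$$

with $\psi_0=1$ and $\xi_{R,0}=\psi_R$. The moments are

$$P_q=\int_0^\infty w^q\,\mathcal Y''(w)\,dw,\qquad \mathcal Y(w)=e^{-w}\,\psi_h^m(\ln w)\,\xi_{R,r}(\ln w).\tag{3}$$

We take Eqs. (1)–(3) as the definition of the $\sigma$-model moments.

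The kernel $L$ is a probability density. Give the bonds independent weights $A_e$, with $-\ln A_e$ distributed according to $L$, and set

$$u_y=\prod_{e\in[x,y]}A_e,\qquad Z=\sum_y u_y ,\tag{4}$$

where $[x,y]$ is the path from $x$ to $y$ and $u_x=1$. Convolution with $L$ replaces $w=e^\ell$ by $wA$ and averages over $A$. By induction, each factor $\psi$ or $\xi$ in Eq. (3) is therefore the Laplace transform of the contribution of one branch to $Z$. Hence $\mathcal Y(w)=\langle e^{-wZ}\rangle$ and

$$P_q=\Gamma(q+1)\,\langle Z^{1-q}\rangle,\qquad q>-1.\tag{5}$$

Reference [8] omits the factor $e^{-w}$ belonging to $x$ itself. This replaces $Z$ by $Z-1$ and changes none of the estimates below.

The moments $\epsilon_\beta=\langle A^\beta\rangle$ are the known eigenvalues of the kernel [8],

$$\epsilon_\beta=\frac{2gK_{\beta+1/2}(g)\sinh g+2K_{\beta-1/2}(g)(g\cosh g-\beta\sinh g)}{\sqrt{2\pi g}}=\epsilon_{1-\beta}.\tag{6}$$

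The Bessel function satisfies $\partial_\nu K_\nu(g)|_{\nu=\pm1/2}=\pm\sqrt{\pi/2g}\,e^gE_1(2g)$, where $E_1$ is the exponential integral. Therefore

$$\epsilon_1'=-\epsilon_0'=E_1(2g)+\frac{1-e^{-2g}}{2g}.\tag{7}$$

This decreases strictly from $\infty$ to $0$. It equals $\ln m$ at a single point $g_e$.

### B. A Hamiltonian with finitely many orbitals

Let each site carry $n>(m+1)M$ orbitals, and let

$$\mathcal H=\bigoplus_y H_y+\mathcal T.\tag{8}$$

Each bond has $M$ orbitals reserved for it at each end, and $\mathcal T$ couples them pairwise with amplitude $t>0$. We call the remaining orbitals free. This is the geometry of cavities joined by contacts [15].

The $H_y$ are independent Hermitian matrices with density proportional to $\det(1+H_y^2)^{-n}$. For this Lorentzian ensemble, $U_y=(H_y-i)(H_y+i)^{-1}$ is Haar distributed on $U(n)$ [16].

Fix any real energy $E$ and a free orbital $o$ at $x$. In terms of the normalized eigenfunctions $\Psi_j$, define

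$$P_q=\Big\langle\sum_j\delta(E-E_j)\,|\Psi_j(o)|^{2q}\Big\rangle .\tag{9}$$

We will see that $P_0\asymp N$, so this agrees with $N\langle|\Psi|^{2q}\rangle$ up to a bounded factor.

We need a form of spectral averaging. Let $V(\omega)$ be an analytic path in $U(n)$, let $U$ be Haar distributed, and let $F\ge0$ be insensitive to the phase of the unit vector $\eta$. Then

$$\Big\langle\sum_{(\omega,\eta):\,V(\omega)U\eta=\eta}F(\omega,\eta)\Big\rangle=\frac n{2\pi}\int d\omega\,\big\langle|\eta^\dagger V'V^{-1}\eta|\,F(\omega,\eta)\big\rangle_\eta ,\tag{10}$$

where on the right $\eta$ is uniform on the sphere.

To prove this, replace $U$ by $e^{-i\vartheta}U$ and average over $\vartheta$. The eigenphases $\vartheta_j(\omega)$ and eigenvectors $\eta_j(\omega)$ of $VU$ can be chosen analytic, and $|\vartheta_j'|=|\eta_j^\dagger V'V^{-1}\eta_j|$. A change of variables gives $(2\pi)^{-1}\sum_j\int|\vartheta_j'|F\,d\omega$. For each $\omega$ the matrix $VU$ is Haar distributed, so a randomly chosen eigenvector is uniform. This proves Eq. (10).

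Let $\mathcal H'$ be $\mathcal H$ with the site $x$ removed. Almost surely the spectrum of $\mathcal H$ is simple and disjoint from that of $\mathcal H'$. To see this, fix the off-diagonal entries, which almost surely form a connected graph. The polynomial $D=\det(\mathcal H-E)$ is affine in each $d_k=\mathcal H_{kk}-E$. If it factorized, the factors would involve disjoint sets of variables, so $\partial_k\partial_l\ln D=0$ for some adjacent $k,l$. Sending the other variables to infinity would give $\partial_k\partial_l\ln(d_kd_l-|\mathcal H_{kl}|^2)=0$, which is false. Thus $D$ is irreducible. Its discriminant in $E$ and its resultant with $\det(\mathcal H'-E)$ are then nonzero polynomials in the diagonal entries, as required.

Let $\phi$ solve the Schrödinger equation at all sites except $x$. It is determined by its component $\phi_x\in\mathbb C^n$. The remaining equation is $H_x\phi_x=K\phi_x$, where

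$$K(E)=E+\mathcal C^\dagger(\mathcal H'-E)^{-1}\mathcal C$$

and $\mathcal C$ couples $x$ to the rest of the tree. Note that $\phi_x^\dagger K'\phi_x=\|\phi\|^2$.

Put $a_x=(K+i)\phi_x$ and $V=(K+i)(K-i)^{-1}$. The equation at $x$ becomes $VU_xa_x=a_x$, and $|a_x^\dagger V'V^{-1}a_x|=2\|\phi\|^2$. Applying Eq. (10) between the poles of $K$ gives

$$\Big\langle\sum_j\delta(E-E_j)F(\Psi_j)\Big\rangle=\frac1\pi\Big\langle\|\phi\|^2F\big(\phi/\|\phi\|\big)\Big\rangle .\tag{11}$$

On the right, $a_x$ is a standard complex Gaussian vector independent of $\mathcal H'$; its mean squared length absorbs the factor $n$. The right side defines the density for every $E$. Formulas of this kind are known for chains [17].

### C. From eigenfunctions to independent weights

Define $a=(E+i-\mathcal T)\phi$ and $b=(E-i-\mathcal T)\phi$, consistently with $a_x$ above. The Schrödinger equation at $y\ne x$ reads $b_y=U_ya_y$. On a free orbital, $a$ and $b$ differ by a fixed phase. On the two ends of a bond, $b$ is obtained from $a$ by a unitary matrix $\left(\begin{smallmatrix}\rho&\mathsf t\\ \mathsf t&\rho\end{smallmatrix}\right)$ with transmission

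$$T=|\mathsf t|^2=\frac{4t^2}{[1+(E-t)^2][1+(E+t)^2]}.$$

Orient the tree away from $x$. At $y\ne x$, write $a_y=(a_y^{\rm in},a_y^{\rm out})$, where "in" denotes the $M$ orbitals of the bond leading toward $x$.

Eliminating the descendants of $y$ gives $a_y^{\rm out}=D_yb_y^{\rm out}$, with a unitary $D_y$ that depends only on them. By Haar invariance, the matrices $\tilde U_y=(1\oplus D_y)U_y$ are again independent and Haar distributed. In terms of their blocks,

$$a_y^{\rm out}=X_ya_y^{\rm in},\quad X=(1-\tilde U_{22})^{-1}\tilde U_{21};\qquad b_y^{\rm in}=\mathsf r_ya_y^{\rm in},\quad \mathsf r=\tilde U_{11}+\tilde U_{12}X.$$

The matrix $\mathsf r_y$ is unitary, which allows the elimination to continue. If $\hat a_y$ denotes the amplitude at the other end of the incoming bond, then

$$a_y^{\rm in}=\mathsf t\,(\mathsf r_y-\rho)^{-1}\hat a_y.\tag{12}$$

The map $\tilde U\to(V_1\oplus V_3)\tilde U(V_2\oplus V_3^{-1})$ preserves Haar measure. It sends $\mathsf r\to V_1\mathsf rV_2$ and $X\to V_3XV_2$. Hence $\mathsf r$ is Haar distributed and independent of $X$. Moreover, $Xv$ is isotropic and has the same law for every unit vector $v$.

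To find this law, apply Eq. (10) to $V(\omega)=e^{i\omega}1_M\oplus1$ with $0<\omega<2\pi$. The fixed vectors are proportional to $(v,Xv)$, where $v$ runs over the eigenvectors of $\mathsf r$. On the right side, the weight is $|\eta^{\rm in}|^2$, a ${\rm Beta}(M,n-M)$ variable. Therefore

$$(1+|Xv|^2)^{-1}\sim{\rm Beta}(M+1,n-M).\tag{13}$$

Now introduce independent auxiliary variables $\gamma_y\sim\Gamma_{n+1}$ and define the envelope

$$u_y=|a_y|^2/\gamma_y,\qquad u_x=1.$$

We claim that it has exactly the form (4), with independent weights

$$A\overset{d}{=}B\,\frac{\Gamma_M}{\Gamma_{M+1}},\qquad B=T\,|(\mathsf r-\rho)^{-1}v|^2,\tag{14}$$

where the three factors are independent.

The proof is by induction on the distance from $x$. Suppose that in one generation the vectors $a_y^{\rm out}/\sqrt{u_y}$ are standard Gaussian, and independent of each other and of the preceding weights. This holds at $x$, with $a_x^{\rm out}=a_x$. Different children $y'$ of $y$ receive disjoint blocks of this vector, so Eq. (12) gives $|a_{y'}^{\rm in}|^2=u_yB\Gamma_M$, independently for each child.

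Let $v$ be the direction of $a_{y'}^{\rm in}$, and put $G=\gamma_{y'}/(1+|X_{y'}v|^2)$. By Eq. (13) and the beta–gamma identity, $G\sim\Gamma_{M+1}$ and $G|X_{y'}v|^2\sim\Gamma_{n-M}$ are independent. It follows that $u_{y'}=|a_{y'}^{\rm in}|^2/G$, and that $a_{y'}^{\rm out}/\sqrt{u_{y'}}=\sqrt G\,X_{y'}v$ is a fresh standard Gaussian vector. This closes the induction.

It remains to express $P_q$ through $Z$. Let $p=1-q<2$ and $\Omega=\sum_{y\ne x}|a_y|^2$. We have $\|\phi\|\asymp\|a\|$, and by Eq. (12) the bond orbitals of $x$ contribute at most $C\Omega$ to $\|a\|^2$. Thus

$$\|\phi\|^2\asymp w+w'+\Omega .$$

Here $w=|a(o)|^2$ is exponential, $w'$ comes from the other free orbitals of $x$, and the three terms are independent. Integrating over $w$ and $w'$ in Eq. (11) gives $P_q\asymp\langle(1+\Omega)^p\rangle$.

Given $a$, the ratio $Z/(1+\Omega)$ is a convex combination of $1$ and the variables $1/\gamma_y$. By Jensen's inequality, its $p$th moment lies between the $p$th power of its mean and the same combination of $1$ and $\langle\gamma^{-p}\rangle$. Both are bounded above and below. Consequently

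$$P_q\asymp\langle Z^{1-q}\rangle,\qquad q>-1.\tag{15}$$

### D. The kernel at finite n

If $T=1$, then $B=1$. Otherwise we absorb a phase into $\mathsf r$ and take $0<\rho<1$.

For uniform $v$, the direction $e$ of $(\mathsf r-\rho)^{-1}v$ has density $|\det(\mathsf r-\rho)|^2|(\mathsf r-\rho)e|^{-2M}$. Rotating $e$ to the first basis vector gives

$$\langle F(B)\rangle=\big\langle F(T/d)\,d^{-M}|\det(1-\rho\mathsf r)|^2\big\rangle,\qquad d=1+\rho^2-2\rho\,{\rm Re}\,\zeta,\quad \zeta=\mathsf r_{11}.$$

For $M\ge2$, $\zeta$ has density $(M-1)(1-|\zeta|^2)^{M-2}/\pi$ on the unit disk. Given $\zeta$, a Schur complement turns the determinant into $(1-\rho\zeta)\det(1-\rho\Delta U')$. Here $U'$ is Haar distributed on $U(M-1)$, and $\Delta={\rm diag}\big(\frac{\bar\zeta-\rho}{1-\rho\zeta},1,\dots,1\big)$.

Expand in the principal minors of $U'$. They are orthogonal, and those of order $k$ have mean square $\binom{M-1}{k}^{-1}$. The conditional mean of $|\det(1-\rho\mathsf r)|^2$ is therefore

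$$\sum_{k=0}^{M-1}\rho^{2k}\,\frac{(M-1-k)|1-\rho\zeta|^2+k|\bar\zeta-\rho|^2}{M-1}=c_Md-\frac{M(c_M-1)}{M-1}(1-|\zeta|^2),$$

where $c_M=(1-\rho^{2M})/T$.

Integrate over ${\rm Im}\,\zeta$ and set $d=Te^\ell$. Then $1-({\rm Re}\,\zeta)^2=d\chi$, with $\chi=1-(T/\rho^2)\sinh^2(\ell/2)$. The density of $\ell=-\ln B$ is supported on $\chi>0$ and equals

$$L_M(\ell)=\frac{\sqrt T\,\Gamma(M)}{2\rho\sqrt\pi\,\Gamma(M-\frac12)}\;e^{\ell/2}\chi^{M-3/2}\Big[c_M-\frac{M(c_M-1)}{M-\frac12}\chi\Big].\tag{16}$$

For $M=1$, $\zeta$ is a uniform phase and the same formula follows directly. Since $e^{-\ell/2}L_M$ is even,

$$\epsilon_\beta=\frac{\Gamma(M+\beta)\Gamma(M+1-\beta)}{\Gamma(M)\Gamma(M+1)}\int L_M(\ell)e^{-\beta\ell}d\ell=\epsilon_{1-\beta},\qquad -M<\beta<M+1.\tag{17}$$

The variable $B$ is bounded above and below, so $\mathbb P(A\le w)\asymp w^M$ for $w\le1$.

Now let $M\to\infty$ with $MT\to2g$. Then $\Gamma_M/\Gamma_{M+1}\to1$ and $\chi^M\to e^{g-g\cosh\ell}$. The prefactor in Eq. (16) tends to $\sqrt{g/2\pi}$, and the bracket tends to

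$$1+\frac{1-e^{-2g}}{2g}\Big(g\cosh\ell-g-\frac12\Big).$$

The limit of $L_M$ is exactly the kernel (1). We thus recover it without supersymmetry. From now on we treat both models together, with $M=\infty$ for the $\sigma$ model.

## III. From the cascade to wave function multifractality

Set $\lambda_\beta=\ln\epsilon_\beta/\ln m$. This function is strictly convex, symmetric about $1/2$, and zero at $0$ and $1$. Also $\lambda_\beta/\beta\to\infty$ as $\beta\uparrow M+1$. There is therefore a unique $\beta_c>0$ with

$$\beta_c\lambda'_{\beta_c}=1+\lambda_{\beta_c}.\tag{18}$$

Its position defines four regimes. We use their $\sigma$-model names for both models.

| Regime | Condition | $\alpha_*$ | $\beta_*$ | $\kappa$ |
|---|---|---|---|---|
| $g\le g_c$ | $\beta_c\le\frac12$, i.e. $m\epsilon_{1/2}\le1$ | $0$ | larger root of $m\epsilon_\beta=1$ | $0$ |
| $g_c<g<g_e$ | $\frac12<\beta_c<1$ | $\lambda'_{\beta_c}$ | $\beta_c$ | $3/(2\beta_c)$ |
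| $g=g_e$ | $\beta_c=1$, i.e. $\lambda_1'=1$ | $1$ | $1$ | $1/2$ |
| $g>g_e$ | $\beta_c>1$, i.e. $\lambda_1'<1$ | $1$ | $1$ | $0$ |

In every case $1+\lambda_{\beta_*}=\alpha_*\beta_*$. We put $q_*=1-\beta_*$ and

$$z_h=m^{\alpha_*h}(1+h)^{-\kappa}.$$

### A. Basic features of a single branch

Consider the cascade on an $m$-ary tree, started at its top. Let $W_h(q)$ be the sum of $u_y^q$ over generation $h$. Write $W_h=W_h(1)$ and $Z_h=\sum_{j\le h}W_j$. Then $Z_h=1+\sum_{i=1}^mA_iZ_{h-1}^{(i)}$, with $Z_{-1}=0$. For $q>0$ define

$$\alpha(q)=\begin{cases}1+\lambda_q,&q\le\beta_c,\\ q\lambda'_{\beta_c},&q\ge\beta_c.\end{cases}\tag{19}$$

We use the following known limit theorem:

$$h^{\kappa(q)}m^{-\alpha(q)h}\,W_h(q)\ \text{ converges in law to a variable in }(0,\infty).\tag{20}$$

Here $\kappa(q)=0$ for $q<\beta_c$ [18], $\kappa(\beta_c)=1/2$ [19, Theorem 1.1], and $\kappa(q)=3q/(2\beta_c)$ for $q>\beta_c$ [20, Theorem 2.3]. When $\beta_c=1/2$, we also use $\langle W_h^\delta\rangle=h^{-3\delta+o(1)}$ for $0<\delta<1/2$ [21, Theorem 1.6]. The hypotheses of these theorems hold because $\ln A$ has a density and $\epsilon_\beta$ is finite in a neighborhood of $[0,\beta_c]$.

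We now show that, for some $\delta\in(0,1)$ and every $0<\mu<M$,

$$\langle Z_h^\delta\rangle\le Cz_h^\delta,\qquad \mathbb P(AZ_{h-1}\le wz_h)\le Cw^\mu\quad(h\ge1,\ w>0).\tag{21}$$

For $g<g_c$, the first bound follows from $\langle Z_h^{1/2}\rangle\le\sum_j(m\epsilon_{1/2})^j$. At $g_c$ it follows from the quoted moment estimate with $\delta=2/5$.

For $g>g_c$, choose $c$ with $c^{1/2}\epsilon_{-1/2}\le1/4$. By Markov's inequality, with probability at least $1/2$, at least half of generation $j\ge1$ has $u_y\ge c^j$. Let $p_j=\mathbb P(W_h>C_0(m/c)^jz_h)$. Since $z_{h+j}\le m^jz_h$,

$$\mathbb P(W_{h+j}>C_0z_{h+j})\ge\tfrac12\big(1-e^{-p_jm^j/2}\big).$$

By Eq. (20), the left side is at most $1/4$ for large $C_0$, uniformly in $h$ and $j$. Hence $p_j\le2m^{-j}$. This power-law tail bounds a small moment of $W_h/z_h$. Summing over generations gives the first bound in Eq. (21).

The second bound uses a bootstrap familiar from the study of cascades [22]. Let $G_h(w)$ be the probability in question, and let $F_h(w)=\mathbb P(Z_h\le wz_h)$. Then

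$$F_h\le G_h^m,\qquad G_h(w)\le\langle F_{h-1}(mw/A)\rangle .$$

As $w\to0$, $G_h(w)\to0$ uniformly in $h$. This follows from Eq. (20), or from $Z_h\ge1$ if $g\le g_c$. Choose $w_0<1$ such that $G_h(w_0)^{m-1}m^\mu\epsilon_{-\mu}\le1$ for all $h$.

We claim that $F_h(w)\le(w/w_0)^\mu$. This is trivial for $h=0$ or $w\ge w_0$. If it holds for $h-1$, then $G_h(w)\le m^\mu\epsilon_{-\mu}(w/w_0)^\mu$. For $w<w_0$, the inequality $F_h(w)\le G_h(w_0)^{m-1}G_h(w)$ then gives the claim for $h$. This proves Eq. (21).

### B. The path to the root

Let $x=x_0,\dots,x_r$ be the path from $x$ to the root, and write $u_k=u_{x_k}$. Then

$$Z=\sum_{k=0}^ru_kY_k.\tag{22}$$

Here $Y_k$ is $1$ plus the contributions of the side branches at $x_k$. These are independent copies of $AZ_{h+k-1}$, and there are between $m-1$ and $m+1$ of them. The $Y_k$ are independent of each other and of the path.

The terms of Eq. (22) are governed by the random walk $S_k=\ln u_k+k\alpha_*\ln m$, since

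$$(1+k)^{-\kappa}e^{S_k}\le u_kz_{h+k}/z_h\le e^{S_k}.$$

The mean step of this walk is $(\alpha_*-\lambda_1')\ln m$. It is negative for $g<g_e$, zero at $g_e$, and positive for $g>g_e$. This change of sign delocalizes the leaves.

For $g\ge g_e$, define $q_f\in[1,M+1)$ by $\lambda'_{q_f}=1$, and let $\bar q=\min(q,q_f)$. For $q>1$ set

$$\Phi_r(q)=\begin{cases}1,&g<g_e,\\ m^{-(\bar q-1-\lambda_{\bar q})r}(1+r)^{-\theta},&g\ge g_e.\end{cases}\tag{23}$$

Here $\theta=1/2$ at $g=g_e$. For $g>g_e$, $\theta=0$, $1/2$, or $3/2$ according as $q<q_f$, $q=q_f$, or $q>q_f$.

With $\mu=q-1$, we claim that

$$\Big\langle\Big(\sum_{k\le r}e^{\delta S_k}\Big)^{-\mu/\delta}\Big\rangle\ge c\,\Phi_r,\qquad \Big\langle\min_{k\le r}\big[(1+k)^{\kappa}e^{-S_k}\big]^{\mu}\Big\rangle\le C\,\Phi_r.\tag{24}$$

These regimes, and the method of splitting a walk at its extremum, are known from branching processes in a random environment [23,24]. We give the proof in the form needed here.

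For $g<g_e$, the series converges almost surely and the minimum is at most $1$, so both bounds hold.

For $g\ge g_e$, tilt each step by $e^{-\nu S_1}$, with $\nu=\bar q-1$, and denote the new expectation by $\tilde{\mathbb E}$. Then

$$\langle F\rangle=m^{-(\nu-\lambda_{\bar q})r}\,\tilde{\mathbb E}\big[e^{\nu S_r}F\big].$$

If $q<q_f$, then $\nu=\mu$, $\kappa=0$, and the tilted walk has positive drift. The sums $\sum_ke^{-\delta(S_r-S_k)}$ are bounded in probability, which gives the first bound. Taking $k=r$ gives the second.

If $q\ge q_f$, the tilted walk is centered and has finite variance. For such a walk started at $w\ge0$, the classical ballot estimates (Ref. [23]; Ref. [19], Sec. 2.2; Ref. [20], Sec. 4.1) give

$$\tilde{\mathbb E}_w\Big[e^{-bS_j};\ \min_{i\le j}S_i\ge0\Big]\le C(1+w)(1+j)^{-\theta_b}.\tag{25}$$

Here $\theta_0=1/2$ and $\theta_b=3/2$ for $b>0$. A matching lower bound holds at $w=0$.

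The maximum $\bar S$ occurs at time $j$ exactly when the two independent walks $S_j-S_{j-i}$ and $S_j-S_{j+i}$ stay nonnegative. The weight $e^{\nu S_r-\mu S_j}$ factorizes between them, so

$$\tilde{\mathbb E}\,e^{\nu S_r-\mu\bar S}\asymp\sum_{j=0}^r(1+j)^{-\theta_{\mu-\nu}}(1+r-j)^{-\theta_\nu}\asymp(1+r)^{-\theta}.$$

For $g>g_e$ this is the second bound in Eq. (24). At $g_e$ we may assume $\mu\le1/2$, because the minimum is at most $1$. The extra factor $(1+j)^{\mu/2}$ then leaves the order of the sum unchanged.

For the first bound, insert a factor $e^{-\delta S_i}$ in Eq. (25) with $w=0$. By the Markov property at time $i$, the result is at most $C(1+i)^{-3/2}(1+j-i)^{-\theta_b}$. Its sum over $i$ is at most $C(1+j)^{-\theta_b}$. Apply this to both halves of the walk. It follows that $\sum_ke^{\delta(S_k-\bar S)}$ has bounded mean under the normalized weight $e^{\nu S_r-\mu\bar S}$. Jensen's inequality completes the proof of Eq. (24).

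### C. High moments

We now prove that, uniformly over all sites of the tree,

$$\boxed{P_q\asymp z_{R-r}^{\,1-q}\;\Phi_r(q),\qquad 1<q<1+(m+1)M.}\tag{26}$$

For the $\sigma$ model this covers every $q>1$.

*Lower bound.* Given the path, Eq. (21) bounds the mean of $(Z/z_h)^\delta$ by $C\sum_ke^{\delta S_k}$. Jensen's inequality and Eq. (24) yield $\langle(Z/z_h)^{-\mu}\rangle\ge c\Phi_r$ for every $\mu>0$.

*Upper bound.* At the root, Eq. (21) gives $\mathbb P(Z-1\le wz_R)\le Cw^{(m+1)\mu'}$ for every $\mu'<M$, which suffices.

For $r\ge1$, let $Z'=\sum_{k\ge1}u_kY_k$, and suppose first that $\mu<M$. Keep only the term that maximizes $u_kz_{h+k}$. Its index depends on the path alone, and $\langle(Y_k/z_{h+k})^{-\mu}\rangle\le C$ by Eq. (21). Splitting off the first step of the walk and using Eq. (24), we get

$$\langle(Z'/z_h)^{-\mu}\rangle\le C\epsilon_{-\mu}\Phi_{r-1}\le C'\Phi_r .$$

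If $M\le\mu<(m+1)M$, choose $\mu'<M$ so close to $M$ that $(m+1)\mu'>\mu$ and $\Phi_r(1+\mu')=\Phi_r(q)$. Since $Y_0$ and $Z'$ are independent,

$$\mathbb P(Z\le wz_h)\le\mathbb P(Y_0\le wz_h)\,\mathbb P(Z'\le wz_h)\le C\min(1,w)^{m\mu'}w^{\mu'}\Phi_r .$$

Integration against $w^{-\mu-1}dw$ proves Eq. (26).

*Saturation.* For finite $M$ and $\mu\ge(m+1)M$, we have

$$P_q=z_h^{-(m+1)M}\,\Phi_r\,N^{o(1)}.$$

The upper bound holds because $\langle Z^{-\mu}\rangle$ decreases with $\mu$. For the lower bound, require every weight adjacent to $x$ to be at most $1/z_h$. This has probability at least $cz_h^{-(m+1)M}$. On this event $Z\le1+Z''/z_h$, where $Z''$ is $Z-1$ with those weights set to $1$. The Jensen argument above gives $\langle(1+Z''/z_h)^{-\mu}\rangle\ge c\Phi_r$.

### D. Low moments

Let $p=1-q\in(0,2)$. We first show that $\langle Z_h^p\rangle=m^{f(p)h+o(h)}$, where

$$f(p)=\begin{cases}\alpha_*p,&p\le\beta_*,\\ \max(\alpha_*p,\,1+\lambda_p),&p\ge\beta_*.\end{cases}\tag{27}$$

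For $p<1$ and $g_c<g<g_e$, this is the counterpart of the result of Ref. [14].

*Upper bound.* For $p\le1$, take $\beta=\max(p,\beta_*)$. Then

$$\langle Z_h^p\rangle\le\langle Z_h^\beta\rangle^{p/\beta}\le\Big[\sum_{j\le h}(m\epsilon_\beta)^j\Big]^{p/\beta},$$

which has the required rate.

For $1<p<2$, write $Z_h^p=\sum_yu_yZ_h^{p-1}$ and condition on the path $y_0,y_1,\dots$ leading to $y$. By concavity, the conditional mean of $Z_h^{p-1}$ is at most $C\sum_j(u_{y_j}m^{h-j})^{p-1}$. Since $\langle u_yu_{y_j}^{p-1}\rangle=\epsilon_p^j$,

$$\langle Z_h^p\rangle\le C\sum_{j\le h}(m\epsilon_p)^jm^{p(h-j)}.$$

The rate is $\max(p,1+\lambda_p)$. This equals $f(p)$, because either $\alpha_*=1$ or $\lambda_1'>1$.

*Lower bound.* The rate $\alpha_*p$ follows from Eq. (21). For $p\ge1$, the rate $1+\lambda_p$ follows from $Z_h^p\ge W_h(p)$.

For $\beta_*<p<1$, fix $y$ in generation $h$ and tilt the weights on its path by $A^p/\epsilon_p$. Then

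$$\langle W_h^p\rangle=(m\epsilon_p)^h\,\tilde{\mathbb E}\,(W_h/u_y)^{p-1}.$$

Let $\Pi_i$ be the product of the last $i$ weights on the path. Given the path, the mean of $(W_h/u_y)^{\beta_*}$ is at most $\sum_i(m^{\alpha_*i}/\Pi_i)^{\beta_*}$. Under the tilt, $\Pi_i=m^{\lambda_p'i+o(i)}$, and $\lambda_p'>\lambda'_{\beta_*}\ge\alpha_*$. Thus $W_h/u_y$ is bounded in probability, and $\langle W_h^p\rangle\ge c(m\epsilon_p)^h$. This proves Eq. (27).

Away from the root, Eq. (22) shows that $\langle Z^p\rangle$ lies within a factor $(r+1)^3$ of $\max_k\epsilon_p^k\langle Y_k^p\rangle$. Therefore

$$\log_m\langle Z^p\rangle=hf(p)+r\max\big(0,\,f(p)+\lambda_p\big)+o(R).$$

### E. Phase diagram

We collect the results, using $\lambda_{1-q}=\lambda_q$. In both models, for every $q>-1$ and $r/R\to s\in[0,1]$, the limit $\tau_q(s)=-\lim\ln P_q/\ln N$ exists and equals

$$\boxed{\tau_q(s)=(1-s)\,\tau_q(0)+s\,\tau_q(1).}\tag{28}$$

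The exponent at the root is

$$\tau_q(0)=\begin{cases}\min\big(\alpha_*(q-1),\,-1-\lambda_q\big),&q\le q_*,\\[2pt] \alpha_*\min\big(q-1,\,(m+1)M\big),&q\ge q_*.\end{cases}\tag{29}$$

The exponent at the leaves is

$$\tau_q(1)=\begin{cases}\min\big(0,\,\tau_q(0)-\lambda_q\big),&q\le1,\\[2pt] \displaystyle\max_{1\le k\le q}\big[\alpha_*(k-1)-\lambda_k\big],&q\ge1,\end{cases}\tag{30}$$

where $\lambda_k=\infty$ for $k\ge M+1$.

These formulas confirm the linear dependence on $s$ found in Ref. [8]. They also confirm its region I for $g\le g_e$, and its region IV for $q\le1$. For the $\sigma$ model they differ from Ref. [8] in two main respects.

**High moments at weak disorder.** For $g>g_e$, region IV ends at $q_f$. For larger $q$,

$$\tau_q(s)=(1-s)(q-1)+s\,(q_f-1-\lambda_{q_f}).$$

The last term is absent from Ref. [8], and it is strictly positive for $s>0$. At a leaf, for every $q>1$,

$$P_q\asymp\begin{cases}1,&g<g_e,\\ (\ln N)^{-1/2},&g=g_e,\\ N^{-\tau_q(1)}(\ln N)^{-\theta}\ \text{ with }\tau_q(1)>0,&g>g_e.\end{cases}\tag{31}$$

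The argument of Ref. [8] assigns a weight of order one to the point where the front of $\xi_{R,r}$ meets that of $\psi_{R-r}$. Reaching that point requires the walk $S_k$ to stay bounded above for $r$ steps. For $g>g_e$ this is exponentially unlikely.

**Low moments.** For $g<g_e$, regions II and III of Ref. [8] contain the linear function $q\gamma_*-1$, with $\gamma_*=(1-\alpha_*\beta_*)/(1-\beta_*)$. It must be replaced by the strictly concave function $-1-\lambda_q$, of which it is the chord between $0$ and $q_*$. The border between these two regions is then given by $m\epsilon_q^2=1$.

## IV. Wave function multifractality: Individual eigenstates

Averaged moments can be dominated by rare states. We now show that, for the Hamiltonian (8), the transition also affects typical ones.

Choose an eigenfunction at energy $E$ according to the normalized measure (11). Let $I_q=\sum|\Psi|^{2q}$, with the sum over all orbitals. We claim that, for every $q>0$,

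$$-\frac{\ln I_q}{\ln N}\ \longrightarrow\ \tau_q^{\rm typ}=q\,[1-\lambda_1']_+-[\alpha(q)-q\lambda_1']_+\tag{32}$$

in probability, where $[\,\cdot\,]_+$ denotes the positive part.

Insert $1=\sum_x|\Psi_x|^2$ on the left of Eq. (11), and apply that equation at each $x$. The result is $\pi^{-1}\sum_x\langle|\phi_x|^2F\rangle$, where $|\phi_x|\le|a_x|$ and $\langle|\phi_x|^2\rangle\asymp1$. Only a fraction $O(m^{-h})$ of the sites lies at distance $h$ or more from the boundary. By the Cauchy–Schwarz inequality, it suffices to prove Eq. (32) for $\phi/\|\phi\|$ at fixed $h$.

The matrix $E+i-\mathcal T$ consists of invertible blocks of size at most two. Hence $\sum|\phi|^{2q}\asymp\sum_y|a_y|^{2q}$. Suppose $q<n+1$. The convex-combination argument leading to Eq. (15) then shows that the ratio of this sum to $Z(q)=\sum_yu_y^q$ is bounded above and below in probability.

As in Eq. (22), $Z(q)=\sum_ku_k^qY_k(q)$. By the law of large numbers, $u_k=m^{-\lambda_1'k}N^{o(1)}$ uniformly in $k$. With $\beta=\min(q,\beta_c)$, we have

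$$\langle Y_k(q)^{\beta/q}\rangle\le C\sum_{j\le h+k}(m\epsilon_\beta)^j.$$

Markov's inequality and a union bound give $Y_k(q)\le m^{[\alpha(q)]_+k}N^{o(1)}$ for all $k$, with probability tending to one. The terms $k=0$ and $k=r$, together with Eq. (20), give the matching lower bound on $Z(q)$. Thus

$$\ln Z(q)/\ln N\to[\alpha(q)-q\lambda_1']_+ .$$

At $q=1$ this limit is $[1-\lambda_1']_+$. Dividing $Z(q)$ by $Z(1)^q$ proves Eq. (32) for $q<n+1$.

Finally, $\tau_q^{\rm typ}/q$ is constant on $(\beta_c,n+1)$. Take $q_1<q_2$ in this interval. For every $q>q_2$ we have $(I_{q_2}/I_{q_1})^{q/(q_2-q_1)}\le I_q\le I_{q_1}^{q/q_1}$, which extends Eq. (32) to all $q$.

For $g\le g_e$, Eq. (32) vanishes for all $q\ge1$. For $g>g_e$ it reduces to $q-\alpha(q)$, and the dimensions $D_q=\tau_q^{\rm typ}/(q-1)$ lie strictly between $0$ and $1$.

The function $\ln I_q$ is convex in $q$, and the limit (32) is differentiable at $q=1$. The Shannon entropy divided by $\ln N$ therefore converges in probability to

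$$D_1=\big[1-\epsilon_1'/\ln m\big]_+ .\tag{33}$$

For ideal contacts ($E=0$, $t=1$), Eq. (17) gives $\epsilon_1'=1/M$, so

$$D_1=\Big[1-\frac1{M\ln m}\Big]_+ .$$

Five orbitals per site already suffice for delocalization, with $m=3$ and $M=1$. On the binary tree, $M=2$ and $n=7$ suffice.

## V. Summary

We have obtained the eigenfunction moments on a finite Cayley tree for the $\sigma$ model and for a Hamiltonian with finitely many orbitals. The main findings are the following.

1. The spectrum is given by Eqs. (28)–(30) for all positions, all couplings, and all $q>-1$. It corrects three of the four formulas of Ref. [8].
2. The leaves undergo a delocalization transition at $\epsilon_1'=\ln m$. At the transition, their moments with $q>1$ decay as $(\ln N)^{-1/2}$.
3. Equation (26) gives the high moments up to bounded factors, uniformly from the root to the leaves.
4. The ergodic root and the delocalized leaves persist at finite $n$. There the eigenfunction envelope is an exact cascade, and typical states have the dimensions given by Eq. (32).

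There is no conflict with the theorem of Ref. [9]. It concerns $n=1$, where amplitudes decay along a path faster than $m^{-k/2}$. In our notation this is the condition $\lambda_1'>1$. The numerical data of Ref. [8] were also obtained for $n=1$.

Several questions remain open. We have treated only the unitary class, and for $q<1$ we have found the exponents without logarithmic corrections. The finite-$n$ solution uses Lorentzian blocks and a separate set of orbitals for each bond. It would be interesting to prove the boundary transition for Gaussian blocks with full hopping matrices, and to find the smallest $n$ at which it occurs there.

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[3] R. Abou-Chacra, P. W. Anderson, and D. J. Thouless, J. Phys. C **6**, 1734 (1973).

[4] B. L. Altshuler, Y. Gefen, A. Kamenev, and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

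[5] K. S. Tikhonov, A. D. Mirlin, and M. A. Skvortsov, Phys. Rev. B **94**, 220203(R) (2016).

[6] C. Monthus and T. Garel, J. Phys. A **44**, 145001 (2011).

[7] K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B **94**, 184203 (2016).

[8] M. Sonner, K. S. Tikhonov, and A. D. Mirlin, Phys. Rev. B **96**, 214204 (2017); arXiv:1708.04978.

[9] M. Aizenman and S. Warzel, Math. Phys. Anal. Geom. **9**, 291 (2006).

[10] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988).

[11] V. E. Kravtsov, B. L. Altshuler, and L. B. Ioffe, Ann. Phys. **389**, 148 (2018).

[12] G. Biroli and M. Tarzia, arXiv:1810.07545.

[13] D. Prado Bandeira, A. Vecchiarelli, and M. Tarzia, arXiv:2606.24671.

[14] R. Poudevigne and P. Wildemann, arXiv:2309.01221.

[15] S. Iida, H. A. Weidenmüller, and J. A. Zuk, Ann. Phys. **200**, 219 (1990).

[16] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[17] B. Rifkind and B. Virág, Geom. Funct. Anal. **28**, 1394 (2018).

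[18] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

[19] E. Aïdékon and Z. Shi, Ann. Probab. **42**, 959 (2014).

[20] T. Madaule, J. Theor. Probab. **30**, 27 (2017); arXiv:1107.2543.

[21] Y. Hu and Z. Shi, Ann. Probab. **37**, 742 (2009).

[22] Q. Liu, Stochastic Process. Appl. **95**, 83 (2001).

[23] M. V. Kozlov, Theory Probab. Appl. **21**, 791 (1976).

[24] Y. Guivarc'h and Q. Liu, C. R. Acad. Sci. Paris Sér. I **332**, 339 (2001); W. Xu, arXiv:2201.02975.
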